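\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Classification and separability of nonlinear integrable couplings of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\l aszak, Szablikowski and Silindir (Appl. Math. Comput. \textbf{219} (2012) 1866) separated the nonlinear integrable couplings generated by a particular triangular matrix algebra. We show that for the KdV equation no assumption on the origin of a coupling is needed. A polynomial triangular system of $n$ coupled KdV equations, of any order and not necessarily homogeneous, separates by a polynomial change of variables as soon as it has one triangular higher symmetry. We also classify, up to formal Miura transformations, all integrable couplings with KdV fibre over an arbitrary evolution system. They correspond to flat connections with values in the symmetry algebra of KdV. This gives the exact obstruction to separability and the general solution of every such coupling.
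\end{abstract}

\section{Introduction}

An integrable coupling is a triangular extension of an evolution system which still has higher symmetries. Couplings that are linear in the new fields were studied in \cite{FM,Kup}, and nonlinear ones were introduced in \cite{M0,M4}. In \cite{BSS} the latter were recognised as soliton equations over an algebra of coupled scalars. This algebra is diagonalisable, so the substitution $w^k=u^1+\dots+u^k$ separates them into copies of the original equation. Other algebras lead to further triangular systems \cite{SZ,BMS}. In these works the coupling is produced by a given algebra. They do not tell whether separability is a feature of the construction or a consequence of integrability.

The symmetry classifications do not answer this question either. The most complete one for two fields \cite{MNW} concerns homogeneous systems with a diagonal linear part and is aimed at non-triangular systems. Scalar third order equations with variable coefficients and a formal symmetry are treated in \cite{BO}. On the other hand, a triangular hierarchy coming from the moduli spaces of curves was reduced in \cite{BT} to two KdV hierarchies by means of a reciprocal transformation. So linear changes of variables should not be expected to suffice.

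Here we answer the question for couplings whose added equation becomes the KdV equation when the base fields vanish. We assume only one triangular higher symmetry, of any order, and prove the following.
\begin{itemize}
\item Every polynomial triangular system of $n$ coupled KdV equations with such a symmetry is separated by a unique polynomial substitution $w^k=u^k+f^k[u^1,\dots,u^{k-1}]$ (Theorem~\ref{tpol}). The KdV couplings of \cite{BSS} are the case $f^k=u^1+\dots+u^{k-1}$.
\item Over an arbitrary base, integrable or not, a coupling of the form $v_t=v_{xxx}+(\text{lower order in }v)$ is separated by a point transformation in $v$ (Theorem~\ref{tsemi}).
\item In general, Miura classes of couplings correspond bijectively to gauge classes of flat connections (Theorem~\ref{tclass}). Over a KdV base they are labelled by finite real matrices, and only the zero matrix gives a separable coupling (Corollary~\ref{ckdv}).
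\end{itemize}
The last result is about formal power series in the fields. In contrast to \cite{BSS}, the coupling is arbitrary but the fibre is fixed: fibres other than KdV are not considered.

We use the symbolic method \cite{GD,SW}, in particular the idea of \cite{SW} that coprime symbols dispose of all terms of high degree, and the first canonical density of \cite{MSS}. Deforming total derivatives by conservation laws is a known way of producing integrable systems \cite{LZ,SmZ,LHJ,CZ}. Our contribution is the converse, namely that this mechanism, extended by the Galilean and scaling symmetries, produces all couplings. The main new step uses Galilean invariance to remove the resonances of low degree.

Section~\ref{s2} recalls the symmetry algebra of KdV. In Section~\ref{s3} we define couplings and construct them from flat connections, and in Section~\ref{s4} we find their solutions. Section~\ref{s5} solves the linearised classification problem. The classification and separability theorems are proved in Section~\ref{s6}.

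\section{The algebra of symmetries of the fibre}\label{s2}

Let $v_i$ stand for the $i$-th $x$-derivative of $v=v_0$. Let $V_k$ be the space of real homogeneous polynomials of degree $k$ in the $v_i$, and $V=\prod_{k\ge0}V_k$. The KdV hierarchy is
\[
K_j=(D^2+4v+2v_1D^{-1})^jv_1=v_{2j+1}+\dots,\qquad K:=K_1=v_3+6vv_1,
\]
where $D$ is the total $x$-derivative. Consider the derivations
\[
\partial_j=\sum_i(D^iK_j)\frac{\partial}{\partial v_i},\qquad
\gamma=\frac{\partial}{\partial v_0},\qquad
\sigma=\sum_i(i+2)v_i\frac{\partial}{\partial v_i}.
\]
Their finite linear combinations form a Lie algebra $\g$, with the well-known relations
\begin{equation}\label{rel}
[\partial_i,\partial_j]=0,\quad[\sigma,\partial_j]=(2j+1)\partial_j,\quad
[\gamma,\partial_j]=2(2j+1)\partial_{j-1},\quad[\sigma,\gamma]=-2\gamma,
\end{equation}
where $\partial_{-1}=0$.

We use the following classical theorem \cite{MS}, \cite[Ch.~4]{KV}. Every symmetry of $v_t=K$ which is polynomial in $x,t,v_i$ is a linear combination of
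\begin{equation}\label{sym}
K_j\ \ (j\ge0),\qquad 1+6tv_1,\qquad 2v+xv_1+3tK.
\end{equation}
The same holds for symmetries in $V[x,t]$. Indeed, give $v_i,x,t$ the weights $i+2,-1,-3$. Every weight component of such a symmetry is a polynomial symmetry, and only finitely many $K_j$ occur because the $V_1$-component is a polynomial.

Thus, up to a factor, a higher symmetry of KdV independent of $x,t$ is
\[
H=K_m+\sum_{j<m}\beta_jK_j,\qquad m\ge2.
\]
We fix it and put $\delta_0=\partial_0$, $\delta_1=\partial_1$, $\delta_2=\partial_m+\sum_{j<m}\beta_j\partial_j$. The indices $\mu,\nu$ run over $0,1,2$.

\begin{lemma}\label{lnorm}
If $X$ is a continuous derivation of $V$ and $[\delta_\mu,X]\in\g$ for all $\mu$, then $X\in\g$.
\end{lemma}

To prove this, let $Z_\mu=[\delta_\mu,X]$, and let $s_\mu,g_\mu$ be the coefficients of $\sigma,\gamma$ in $Z_\mu$. The identities $[\delta_\mu,Z_2]=[\delta_2,Z_\mu]$ for $\mu=0,1$ read
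\[
s_2\partial_0=s_0[\sigma,\delta_2]+g_0[\gamma,\delta_2],\qquad
3s_2\partial_1+6g_2\partial_0=s_1[\sigma,\delta_2]+g_1[\gamma,\delta_2].
\]
The highest terms of $[\sigma,\delta_2]$ and $[\gamma,\delta_2]$ are nonzero multiples of $\partial_m$ and $\partial_{m-1}$. Since $m\ge2$, all $s_\mu,g_\mu$ vanish. So $\widetilde X=X-xZ_0-tZ_1$ commutes with $\partial/\partial x+\partial_0$ and $\partial/\partial t+\partial_1$, and $y=\widetilde X(v_0)$ is a combination of \eqref{sym}. Finally, $X(v_i)$ is the value of $(\partial/\partial x+\partial_0)^iy$ at $x=t=0$. For the symmetries \eqref{sym} these values are $\partial_jv_i$, $\gamma v_i$ and $\sigma v_i$.\fin

\section{Nonlinear couplings with KdV fibre}\label{s3}

Let $u$ be a finite collection of fields, $\B_d$ the space of homogeneous polynomials of degree $d$ in these fields and their $x$-derivatives, and
\[
\B=\prod_{d\ge0}\B_d,\qquad \A=\prod_{d,k\ge0}\B_d\otimes V_k .
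\]
Denote by $I_d\subset\A$ the ideal of series of degree at least $d$ in $u$, and put $I=I_1$. A \emph{base} is any pair of commuting flows $u_t=B[u]$, $u_\tau=C[u]$ with components in $\B$ and $B[0]=C[0]=0$. The flow $C=0$ is allowed. Let $D_0,D_1,D_2$ be the total derivatives of the base with respect to $x,t,\tau$, extended to $\A$ by $D_\mu v_i=0$.

A \emph{coupling} is a pair of commuting flows
\begin{equation}\label{cs}
\begin{aligned}
u_t&=B[u],&\qquad v_t&=F[u,v],\\
u_\tau&=C[u],&\qquad v_\tau&=G[u,v],
\end{aligned}
\qquad\quad F-K\in I,\quad G-H\in I.
\end{equation}
Neither the order nor the weight of $F$ and $G$ is restricted. A \emph{Miura transformation} is a change of variable $w=v+\Phi$ with $\Phi\in I$. The coupling is \emph{separable} if some Miura transformation brings it to $w_t=K[w]$, $w_\tau=H[w]$.

The total derivatives of \eqref{cs} are commuting derivations of $\A$ of the form
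\begin{equation}\label{triple}
\D_\mu=D_\mu+\delta_\mu+Z_\mu,\qquad Z_\mu(\B)=0,\quad Z_\mu(v_i)\in I,
\end{equation}
with $Z_0=0$. Conversely, take any commuting triple \eqref{triple}. The elements $w_i=\D_0^iv_0$ are congruent to $v_i$ modulo $I$, so they can serve as new coordinates, and in them the triple is a coupling for $w=v_0$. Call a continuous automorphism of $\A$ a \emph{substitution} if it fixes $\B$ and is the identity modulo $I$. The substitutions commuting with $D_0+\partial_0$ are exactly the Miura transformations. Hence Miura classes of couplings are the same as classes of commuting triples \eqref{triple} under conjugation by substitutions.

Let $\mathfrak G=\prod_{d\ge1}\B_d\otimes\g$. A \emph{flat connection} is a commuting triple \eqref{triple} with all $Z_\mu\in\mathfrak G$. Conjugation by $\exp U$, $U\in\mathfrak G$, is a \emph{gauge transformation}. Write
\[
(\delta_0+Z_0)dx+(\delta_1+Z_1)dt+(\delta_2+Z_2)d\tau=s\,\sigma+g\,\gamma+\sum_j\theta^j\partial_j,
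\]
where $s,g,\theta^j$ are one-forms with coefficients in $\B$. By \eqref{rel}, flatness means that on the base
\begin{equation}\label{flat}
ds=0,\qquad dg=2s\wedge g,\qquad
d\theta^j+(2j+1)s\wedge\theta^j+2(2j+3)g\wedge\theta^{j+1}=0 .
\end{equation}
Every solution of \eqref{flat} thus yields a coupling. For $s=g=0$ it is simply a list of conservation laws of the base.

As a first example take the KdV base, and add to $\theta^0$ a multiple of the conservation law with density $u$. The resulting $t$-flow is
\begin{equation}\label{ex1}
u_t=K[u],\qquad w_t=\partial^3w+6w\,\partial w+b(u_{xx}+3u^2)\,\partial w,\qquad
\partial=\frac{1}{1+bu}D .
\end{equation}
This is a reciprocal transformation in the fibre, of the kind met in \cite{BT}. For a polynomial example take the Harry Dym base $r_t=r^3r_{xxx}$, $r_\tau=0$, where $r=1+u$, and its conserved density $1/r$. Then
\begin{equation}\label{ex2}
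w_t=\partial^3w+6w\,\partial w-\bigl(rr_{xx}-\tfrac12r_x^2\bigr)\partial w,\qquad \partial=rD,
\end{equation}
and $w_\tau$ is $H[w]$ with $D$ replaced by $\partial$. We shall see that \eqref{ex1} with $b\neq0$ and \eqref{ex2} are not separable.

\section{Solutions of the coupled systems}\label{s4}

As the couplings are formal in the fields, a solution will mean a power series in an amplitude $\varepsilon$, without constant term, whose coefficients are formal series in the independent variables. Define the numbers $C_{jk}$ by $K_j[v+\kappa]=\sum_{k\le j}C_{jk}\kappa^{j-k}K_k[v]$. By \eqref{rel} they satisfy $(j+1-k)C_{j+1,k}=2(2j+3)C_{jk}$.

\begin{theorem}\label{tsol}
Consider the coupling defined by a flat connection, and let $u$ be a solution of the base. The equations
\begin{equation}\label{quad}
d\lambda=\lambda s,\qquad d(\lambda^{-2}\kappa)=\lambda^{-2}g,\qquad
dT_k=\lambda^{2k+1}\sum_{j\ge k}C_{jk}\kappa^{j-k}\theta^j,
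\end{equation}
with $\lambda=1$ and $\kappa=T_k=0$ at the origin, are solvable by quadratures. The solutions of the coupling lying over $u$ are exactly
\begin{equation}\label{sol}
w=\lambda^2S(T_0,T_1,\dots)+\kappa,
\end{equation}
where $S$ is a solution of the KdV hierarchy $\partial S/\partial T_k=K_k[S]$.
\end{theorem}

Indeed, the forms $s$, $\lambda^{-2}g$ and the right-hand sides for $dT_k$ are closed, by \eqref{flat} and the recurrence for $C_{jk}$. The order of $T_k$ in $\varepsilon$ tends to infinity with $k$, so \eqref{sol} is well defined. A solution of the coupling over $u$ is the same as a sequence $W=(W_i)$, with $W_0=w$, satisfying
\[
dW_i=(i+2)W_i\,s+\delta_{i0}\,g+\sum_j(\partial_jv_i)[W]\,\theta^j .
\]
Put $W_i=\lambda^{i+2}\,\partial^iS/\partial T_0^i+\delta_{i0}\kappa$. These functions satisfy the system, because $\partial_kv_i$ has weight $i+2k+3$ and $d\kappa=2\kappa s+g$. Any solution $W$ is determined by its value at the origin, and this value can be prescribed by the choice of $S$.\fin

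For a separated system \eqref{sol} says only that $w$ solves KdV, which is the situation of \cite{BSS}. By Theorem~\ref{tclass} below, \eqref{sol} followed by a Miura transformation is the general solution of every coupling \eqref{cs}.

\section{Symbolic representation of the linearised problem}\label{s5}

By a \emph{module} we mean a real vector space $M$ with three commuting operators $p_0=\xi$, $p_1$, $p_2$. The main example is $M=\B_d$, $d\geq1$, with $p_\mu$ the degree preserving part of $D_\mu$. In symbolic representation, $\B_d$ is a finitely generated module over the ring $\Lambda$ of symmetric polynomials in $\xi_1,\dots,\xi_d$. The operator $\xi$ is multiplication by $\sum\xi_a$, and $p_1,p_2$ are $\Lambda$-linear. Hence $\B_d$ is finitely generated over the Noetherian ring $R=\Lambda[p_1,p_2]$, the operator $\xi$ is injective, and $\bigcap_r\xi^r\B_d=0$.

On $\V(M)=\prod_kM\otimes V_k$ define
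\[
D=\xi+\partial_0,\qquad L_1=p_1+\delta_1-K',\qquad L_2=p_2+\delta_2-H',
\]
where $K'=\sum_i(\partial K/\partial v_i)D^i$ and likewise for $H'$. The operators $L_1,L_2$ commute. We write $a^k$ for the component of $a\in\V(M)$ in $M\otimes V_k$.

The Galilean shift $E=e^{c\gamma}$ is an automorphism of $\V(M)[[c]]$. The operators $L_j^c=EL_jE^{-1}$ are obtained by replacing $K[v],H[v]$ with $K[v+c],H[v+c]$. By \eqref{rel}, the linear part of $K_j[v+c]$ has the symbol
\[
\omega_j(y)=\bigl[(y^2+4c)^{j+1/2}\bigr]_+,
\]
where $[\,\cdot\,]_+$ is the polynomial part at $y=\infty$. Put $\Omega_1=\omega_1=y^3+6cy$ and $\Omega_2=\omega_m+\sum_{j<m}\beta_j\omega_j$. Identify $V_k$ with the symmetric polynomials in $\eta_1,\dots,\eta_k$, and let $\eta=\sum\eta_a$. Then $L^c_j$ is the sum of terms raising the degree $k$ and of multiplication by
\begin{equation}\label{ell}
\ell_j=p_j-\Omega_j(\xi+\eta)+\sum_{a=1}^k\Omega_j(\eta_a).
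\end{equation}
We set $q=2m+1$ and $P_i=\eta^i-\sum_a\eta_a^i$. For $k\ge2$ the leading forms of $\ell_1,\ell_2$ in the variables $\eta_a$ are $-P_3$ and $-P_q$.

\begin{lemma}\label{lker}
\emph{(i)} If $L_ja=0$ for some $j$ and $a^0=a^1=0$, then $a=0$.

\emph{(ii)} If $\xi$ is injective on $M$, then $L_1$ is injective on $\V(M)$.
\end{lemma}

Here we take $c=0$ in \eqref{ell}. Part (i) holds because for $k\ge2$ the leading form of $\ell_j$ is a nonzero real polynomial. For $k=1$ the leading form of $\ell_1$ is $-3\xi\eta^2$. So in case (ii) a solution of $L_1a=0$ vanishes as soon as $a^0=0$. For any solution we have $(p_1-\xi^3)a^0=0$, hence $(p_1-\xi^3)a=0$. From $[\gamma,L_1]=-6\xi$ we get $L_1\gamma a=6\xi a$, whose component of degree zero is $6\xi a^0=(p_1-\xi^3)(\gamma a)^0=0$. Thus $a=0$.\fin

\begin{lemma}\label{lsymb}
There are polynomials $\Delta_k\in\R[\xi,p_1,p_2,c]$, with $\Delta_k=1$ for $k\ge4$, having the following properties.

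\emph{(i)} The leading coefficient of $\Delta_k$ in $c$ is a nonzero real multiple of a power of $\xi$.

\emph{(ii)} Let $M$ be a module over $\R[\xi,p_1,p_2,c]$ on which $\Delta_k$ is invertible. If $\ell_1a_2=\ell_2a_1$ in $M\otimes V_k$, then $a_j=\ell_ja$ for some $a\in M\otimes V_k$.
\end{lemma}

The proof uses two sufficient conditions for (ii). The first is $\Delta_k=g_1\ell_1+g_2\ell_2$ with polynomial $g_j$; then $a=\Delta_k^{-1}(g_1a_1+g_2a_2)$. The second is that, for some polynomial $h$, the leading forms of $\ell_1$ and $\ell_2-h\ell_1$ are coprime real polynomials, up to factors invertible on $M$. Then $a$ is found by induction on the degree in the $\eta_a$, and symmetrised afterwards.

\emph{Degree $0$.} Take $\Delta_0=\ell_1=p_1-\xi^3-6c\xi$.

\emph{Degree $1$.} With $y=\eta+\xi/2$ we have
\[
\ell_1=p_1-\xi\bigl(3y^2+\tfrac14\xi^2+6c\bigr),\qquad \ell_2=p_2-\xi\,\Theta(y^2,c,\xi).
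\]
The polynomial $\Theta$ has degree $m$ in $(y^2,c)$, and its part of this degree is $\omega_m'(y)$. Eliminate $\xi y^2$ from $\xi^{m-1}\ell_2$ by means of $\ell_1$. This gives a polynomial $\Delta_1$ in the ideal $(\ell_1,\ell_2)$ whose term of highest degree in $c$ is $-\xi^m\omega_m'|_{y^2=-2c}$, provided this is nonzero. In the variable $z=y^2+4c$,
\[
\omega_m'=q\bigl[z^m(1-4c/z)^{1/2}\bigr]_+,\qquad\text{so}\qquad
\omega_m'\big|_{y^2=-2c}=q(2c)^m\sum_{i=0}^m\binom{1/2}{i}(-2)^i .
\]
The first two terms of the sum cancel and all the others are negative. Since $m\ge2$, the sum is nonzero.

\emph{Degree $2$.} Let $\Gamma=3(\xi+\eta_1)(\xi+\eta_2)(\eta_1+\eta_2)$. As $\Omega_2$ is odd,
\[
\ell_1=\Delta_0-\Gamma,\qquad \ell_2=p_2-\Omega_2(\xi)-\Gamma h
\]
for a polynomial $h$ with leading form $P_q/P_3$. So $\ell_2-h\ell_1$ has the leading form $-\Delta_0P_q/P_3$. The polynomial $P_q$ vanishes only to first order on each of the three lines of $P_3=0$, so $P_q/P_3$ is coprime to $P_3$. Take $\Delta_2=\Delta_0$.

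\emph{Degree $3$.} Now $P_3=3\prod_{a<b}(\eta_a+\eta_b)$ and $P_q=P_3h$. The leading form of $\ell_2-h\ell_1$ is $\xi\eta^2(3h-q\eta^{q-3})$. On the plane $\eta_1+\eta_2=0$ we have
\[
\eta=\eta_3,\qquad 3h=q\,\frac{\eta_3^{q-1}-\eta_1^{q-1}}{\eta_3^2-\eta_1^2}.
\]
Since $q\ge5$, the form $\eta^2(3h-q\eta^{q-3})$ does not vanish identically there. By symmetry it is coprime to $P_3$. Take $\Delta_3=\xi$.

\emph{Degree $k\ge4$.} The forms $P_3,P_q$ are coprime. This is known \cite{SW}, and can be seen as follows. Let $e_i$ be the elementary symmetric functions of $-\eta,\eta_1,\dots,\eta_k$, so that $e_1=0$ and $P_3=-3e_3$. By Waring's formula $P_q$ contains the monomial $e_2^{(q-5)/2}e_5$, so it is not divisible by $e_3$. The map $(\eta_a)\mapsto(e_2,\dots,e_{k+1})$ is finite, hence the common complex zeros of $P_3,P_q$ have codimension two.\fin

The polynomials $\Delta_k$ describe the resonances that could carry nontrivial couplings. The next statement shows that Galilean invariance leaves only the resonance $\xi=0$.

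\begin{proposition}\label{ptor}
Let $M=\B_d$, $d\ge1$. If $L_1a_2=L_2a_1$ in $\V(M)$, then there are $r\ge0$ and $a\in\V(M)$ such that $\xi^ra_j=L_ja$ for $j=1,2$.
\end{proposition}

For the proof, fix $k$ and let $R_k$ be the Noetherian ring of symmetric polynomials in $\eta_1,\dots,\eta_k$ over $R$. Consider the pairs in $M[c]\otimes V_k$ with $\ell_1b_2=\ell_2b_1$, modulo the pairs $(\ell_1b,\ell_2b)$. They form a finitely generated $R_k[c]$-module. By Lemma~\ref{lsymb} it vanishes when $\Delta_k$ is inverted, so it is annihilated by a power $\Delta_k^{r_k}$. The ring $R_k[[c]]$ is flat over $R_k[c]$, and $M\otimes V_k$ is finitely generated over $R_k$. Therefore the same power annihilates the analogous quotient for $(M\otimes V_k)[[c]]$.

The pair $b_j=Ea_j$ satisfies $L_1^cb_2=L_2^cb_1$. Its component of lowest degree $k$ satisfies $\ell_1b_2^k=\ell_2b_1^k$. After multiplying the pair by $\Delta_k^{r_k}$ we can remove this component by subtracting a pair $(L_1^cb,L_2^cb)$ with $b$ of degree $k$. Do so for $k=0,1,2,\dots$. No multiplication is needed for $k\ge4$, so the process converges and gives
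\[
\Delta\,Ea_j=L_j^cb,\qquad \Delta=\Delta_0^{r_0}\Delta_1^{r_1}\Delta_2^{r_2}\Delta_3^{r_3},\qquad b\in\V(M)[[c]].
\]
Applying $E^{-1}$ we get $\Delta a_j=L_jE^{-1}b$. Here $a_j$ and $L_j$ do not depend on $c$. Compare the coefficients of the highest power of $c$ in $\Delta$ and use Lemma~\ref{lsymb}(i).\fin

Let $\Der(M)$ be the space of continuous derivations $X:V\to\V(M)$; such an $X$ is given by arbitrary values $X(v_i)$. The operators $\nabla_\mu=p_\mu+\ad\delta_\mu$ act on it and commute. We have
\begin{equation}\label{nab0}
(\nabla_0X)(v_i)=DX(v_i)-X(v_{i+1}).
\end{equation}
Hence $\nabla_0$ is surjective, and its kernel consists of the derivations $X_a$ with $X_a(v_i)=D^ia$. Moreover $\nabla_jX_a=X_{L_ja}$.

We write $X\equiv Y$ if $X-Y\in M\otimes\g$. There is a projection $\pi:\Der(M)\to M\otimes\g$, defined by requiring that $X(v_0)$ and $(\pi X)(v_0)$ have the same coefficients at $1,v_0,v_1,v_3,v_5,\dots$. It commutes with all linear maps of $M$. On $M\otimes\g$ put $\bar\nabla_\mu=p_\mu-\ad\delta_\mu$. Since $(\ad\delta_\mu)^2\g=0$,
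\begin{equation}\label{hom}
\nabla_\mu\bar\nabla_\mu=p_\mu^2\qquad\text{on }M\otimes\g .
\end{equation}

\begin{proposition}\label{pquot}
Let $M=\B_d$, $d\ge1$.

\emph{(i)} If $\nabla_\mu X\equiv0$ for all $\mu$, then $X\equiv0$.

\emph{(ii)} If $\nabla_\mu Y_\nu\equiv\nabla_\nu Y_\mu$ for all $\mu,\nu$, then $Y_\mu\equiv\nabla_\mu X$ for some $X$.
\end{proposition}

The proof has three steps.

\emph{Step 1: statement (i) holds for every module $\bar M$ on which $\xi=0$.} Let $\nabla_\mu X\equiv0$, and fix $j\in\{1,2\}$. By \eqref{hom}, the derivation $p_j^2X-\bar\nabla_j(\nabla_jX)$ is annihilated by all $\nabla_\mu$. So it equals $X_a$ with $L_ja=0$. For $\xi=c=0$ and $k=0,1$ we have $\ell_j=p_j$. Hence $p_j^2a$ has no components of degree $0$ and $1$, and it vanishes by Lemma~\ref{lker}(i). Thus $p_j^4X\equiv0$.

Suppose $X\not\equiv0$. After multiplying $X$ by a suitable monomial in $p_1,p_2$ we still have $X\not\equiv0$, while $p_1X\equiv p_2X\equiv0$. Then $[\delta_\mu,X]\equiv0$. By Lemma~\ref{lnorm}, every linear functional on $\bar M$ sends $X$ into $\g$, and so annihilates $X-\pi X$. Therefore $X=\pi X$, a contradiction.

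\emph{Step 2: division by $\xi$.} Let $\nabla_\mu X\equiv\xi Y_\mu$ in $\Der(M)$. Step~1 for $M/\xi M$ gives $X-\pi X=\xi X'$. Then $\xi(\nabla_\mu X'-Y_\mu)\equiv0$, and as $\xi$ is injective, $\nabla_\mu X'\equiv Y_\mu$. For $Y_\mu=0$ the argument can be repeated indefinitely, so $X-\pi X$ is divisible by all powers of $\xi$. This proves (i).

\emph{Step 3.} In (ii) put $R_{\mu\nu}=\nabla_\mu Y_\nu-\nabla_\nu Y_\mu\in M\otimes\g$ and $Y'_\mu=\xi^2Y_\mu-\bar\nabla_0R_{0\mu}$. From \eqref{hom} and the identity $\nabla_0R_{12}=\nabla_1R_{02}-\nabla_2R_{01}$ we get the exact equalities $\nabla_\mu Y'_\nu=\nabla_\nu Y'_\mu$. Choose $U$ with $\nabla_0U=Y_0'$. Then $Y'_j-\nabla_jU=X_{a_j}$, where $L_1a_2=L_2a_1$. With $a$ from Proposition~\ref{ptor},
\[
\xi^{r+2}Y_\mu\equiv\xi^rY'_\mu=\nabla_\mu(\xi^rU+X_a).
\]
Applying Step~2 $r+2$ times, we obtain (ii).\fin

\section{Decoupling procedure}\label{s6}

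We begin with arbitrary couplings over an arbitrary base.

\begin{theorem}\label{tclass}
Every coupling \eqref{cs} is Miura equivalent to the coupling defined by a flat connection. Two flat connections define Miura equivalent couplings if and only if they are gauge equivalent. In particular, a coupling is separable if and only if its connection is gauge equivalent to $Z_\mu=0$.
\end{theorem}

We argue by induction on the degree in $u$. Suppose that in \eqref{triple} the components of $Z_\mu$ of degree $e<d$ lie in $\B_e\otimes\g$. Let $Y_\mu\in\Der(\B_d)$ be the component of degree $d$. In the degree $d$ part of $[\D_\mu,\D_\nu]=0$, all terms other than $\nabla_\mu Y_\nu-\nabla_\nu Y_\mu$ are built from the lower components, so they belong to $\B_d\otimes\g$. By Proposition~\ref{pquot}(ii), $Y_\mu\equiv\nabla_\mu X$. Conjugation by the substitution $v_i\mapsto v_i+X(v_i)$ preserves the lower components and replaces $Y_\mu$ by $Y_\mu-\nabla_\mu X\in\B_d\otimes\g$. The product of these substitutions converges, which proves the first claim.

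Now let a substitution conjugate one flat connection to another, and let it have the form $v_i\mapsto v_i+X(v_i)$ modulo $I_{d+1}$, with $X\in\Der(\B_d)$. In degree $d$ the two connections differ by $\nabla_\mu X$. By Proposition~\ref{pquot}(i), $X\in\B_d\otimes\g$. Composing with $\exp(-X)$ we raise $d$. In the limit the substitution is exhibited as a gauge transformation.\fin

The theorem gives a simple obstruction. Suppose that the lowest component of a nonzero connection has degree $d$ and that its $dx$-part is $\sum_j\rho^j\partial_j$. If the connection is gauge trivial, then
\begin{equation}\label{obs}
\rho^j\in\xi\B_d\qquad\text{for all }j.
\end{equation}
Indeed, $\nabla_0$ is injective on $\B_e\otimes\g$ by \eqref{hom}, so a trivialising $U$ has no components of degree below $d$. Hence $\sum_j\rho^j\partial_j=\pm\nabla_0U_d$, where $U_d$ is the component of degree $d$. The coefficient of $\sigma$ in $U_d$ must vanish, and $\nabla_0$ acts on the other terms as $\xi$. In \eqref{ex1} and \eqref{ex2} we have $\rho^0=bu$ and $\rho^0=-u$. So \eqref{ex1} with $b\ne0$ and \eqref{ex2} are not separable.

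For the KdV base the classification can be made explicit. Let $\chi_0,\chi_1,\dots$ be the standard conservation laws of the KdV hierarchy, viewed as closed one-forms in $dx,dt,d\tau$ that vanish at $u=0$. We normalise them so that $\chi_0$ has density $u$ and $\chi_{i+1}$ has density $(D^iu)^2+(\text{higher degree})$.

\begin{corollary}\label{ckdv}
Over the base $u_t=K[u]$, $u_\tau=H[u]$, every coupling is Miura equivalent to exactly one of the couplings defined by
\begin{equation}\label{nf}
Z_0\,dx+Z_1\,dt+Z_2\,d\tau=\sum_{i,j\ge0}c_{ij}\,\chi_i\,\partial_j,
\end{equation}
where $(c_{ij})$ is a real matrix with finitely many nonzero entries.
\end{corollary}

To see this, call a triple in $\B_d$ closed if $p_\mu s_\nu=p_\nu s_\mu$, and exact if $s_\mu=p_\mu\varphi$. A closed triple is exact as soon as $s_0\in\xi\B_d$. For $d\ge3$ every closed triple is exact, because $p_1=\sum\xi_a^3$ is coprime to $\xi=\sum\xi_a$. For $d\le2$ the operators $p_1,p_2$ map $\B_d$ into $\xi\B_d$, and the lowest parts of the densities of the $\chi_i$ form bases of $\B_1/\xi\B_1$ and $\B_2/\xi\B_2$.

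Suppose a flat connection agrees with one of the form \eqref{nf} below degree $d$. Their difference in degree $d$, written as $Y_\mu=s_\mu\sigma+g_\mu\gamma+\sum_ja_\mu^j\partial_j$, satisfies $\nabla_\mu Y_\nu=\nabla_\nu Y_\mu$. The triples $s$ and $g$ are closed, hence exact if $d\ge3$. If $d\le2$, the coefficient of $\partial_m$ in $\nabla_0Y_2=\nabla_2Y_0$ shows that $s_0\in\xi\B_d$. So $s$ can be gauged away. Then the coefficient of $\partial_0$ in $\nabla_0Y_1=\nabla_1Y_0$ shows that $g_0\in\xi\B_d$, and $g$ can be gauged away too. The triples $a^j$ are now closed. They are removed by a gauge transformation and, for $d\le2$, by a change of finitely many $c_{ij}$. This proves existence. Uniqueness follows from the argument for \eqref{obs}, applied to the lowest component of the difference of two connections \eqref{nf}.\fin

The obstruction disappears if the coupling does not change the leading derivative.

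\begin{theorem}\label{tsemi}
Over an arbitrary base, suppose that $F-v_3$ does not depend on $v_i$ for $i\ge3$. Then the coupling is separated by a Miura transformation $w=\Phi$, where $\Phi$ does not depend on $v_i$ for $i\geq1$. If moreover $F$ is a polynomial, then $w=v+f[u]$ with a differential polynomial $f$.
\end{theorem}

Suppose that $F=K+a_1$ and $G=H+a_2$ modulo $I_{d+1}$, with $a_j\in\V(\B_d)$. Commutativity of the flows gives $L_1a_2=L_2a_1$. By Proposition~\ref{ptor}, $\xi^ra_j=L_ja$.

We claim that $a$ depends on $v_0$ only. Otherwise, let $a^k$ be its lowest component containing derivatives of $v$, and let $v_i$, $i\ge1$, be the highest of them. The component $a^{k-1}$ contributes to $(L_1a)^k$ only terms of order at most one in $v$. Therefore
\[
\frac{\partial(L_1a)^k}{\partial v_{i+2}}=-3D\frac{\partial a^k}{\partial v_i}\neq0,
\]
which contradicts the hypothesis on $F$. So $a=\varphi(v_0)$, a power series with coefficients in $\B_d$, and
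\[
L_1\varphi=(p_1-\xi^3-6\xi v)\varphi-(3\xi^2\varphi'+6\varphi)v_1-3\xi\varphi''v_1^2-\varphi'''v_1^3-3(\xi\varphi'+\varphi''v_1)v_2 .
\]
This expression is divisible by $\xi^r$. The coefficient of the monomial $v_2$ shows that so is $\xi\varphi'$, and then the coefficient of $v_1$ shows that so is $\varphi$. Hence $a_j=L_j\widetilde\varphi$, where $\varphi=\xi^r\widetilde\varphi$. Passing to the variable $v-\widetilde\varphi$ removes $a_1,a_2$ and preserves the hypothesis on $F$. Induction on $d$ yields $\Phi$.

Now differentiate the equation $\D_1\Phi=K[\Phi]$ with respect to $v_2$ and $v_1$, and write $\Phi_v=\partial\Phi/\partial v_0\in1+I$. This gives
\[
\frac{\partial F}{\partial v_2}=3D\log\Phi_v,\qquad
\frac{\partial F}{\partial v_1}=3D^2\log\Phi_v+3(D\log\Phi_v)^2+6\Phi .
\]
Let $F$ be a polynomial. Since $D$ preserves degrees and is injective on $I$, the first equation shows that $\log\Phi_v$ is a polynomial. The second then shows that $\Phi$ is a polynomial. Comparing degrees in $D\Phi_v=\Phi_v\,D\log\Phi_v$, we get $\Phi_v=1$.\fin

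Example \eqref{ex2} shows that the hypothesis on $F$ cannot be dropped, even for polynomials. When the base itself is made of KdV equations, however, it follows from polynomiality. This leads to the general form of the decoupling found in \cite{BSS}.

\begin{theorem}\label{tpol}
Let $F^1,\dots,F^n$ be differential polynomials, and consider the system
\begin{equation}\label{chain}
u^k_t=F^k[u^1,\dots,u^k],\qquad F^k[0,\dots,0,u^k]=\alpha_kK[u^k],\qquad \alpha_k\ne0 .
\end{equation}
The following are equivalent.

\emph{(a)} The system has a polynomial symmetry $u^k_\tau=G^k[u^1,\dots,u^k]$ in which every $G^k[0,\dots,0,u^k]$ has order greater than three.

\emph{(b)} There are differential polynomials $f^k$ without constant terms such that the variables $w^k=u^k+f^k[u^1,\dots,u^{k-1}]$ satisfy $w^k_t=\alpha_kK[w^k]$ for $k=1,\dots,n$.

The polynomials $f^k$ are unique, and they separate the symmetry as well.
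\end{theorem}

The substitution in (b) has a polynomial inverse, so the flow $w^k_\tau=K_2[w^k]$ proves (a). If $w^k$ and $w^k+e$ both separate the $k$-th equation, with $e$ depending on the preceding fields only, then $D(w^ke)$ is independent of $w^k$. So $e=0$, which is the uniqueness.

We derive (b) from (a) by induction on $n$, the case $n=1$ being trivial. We may assume that both flows are already separated in $u=(u^1,\dots,u^{n-1})$. Put $v=u^n$, $F=F^n$, $G=G^n$. By Section~\ref{s2}, the restriction of each $G^k$ to its axis is a combination of the $K_j$. After rescaling $t$ and $\tau$ we have a coupling \eqref{cs}. By Theorem~\ref{tsemi}, it remains to show that the operator $F'=\sum_i(\partial F/\partial v_i)D^i$ has the leading term $D^3$.

We need one observation:
\begin{itemize}
\item[$(*)$] If $h\neq0$ is a differential polynomial, $N>0$ is an integer, and the variational derivative of $\rho=|h|^{-1/N}$ with respect to a field $z$ is a polynomial, then $h$ does not depend on $z$.
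\end{itemize}
Indeed, let $z_i$ be the highest derivative of $z$ in $h$. If $i=0$, the variational derivative is $\partial\rho/\partial z_0$. If $i>0$, its derivative with respect to $z_{2i}$ is $\pm\partial^2\rho/\partial z_i^2$. In both cases $\rho$ would be a polynomial in $z_i$, which is incompatible with $\rho^Nh=\pm1$.

\emph{Step 1: a conserved density.} Let $F'=aD^N+\dots$ and $G'=bD^{N'}+\dots$, so that $N\ge3$ and $N'\ge5$. Commutativity of the flows gives
\[
D_t(G')-D_\tau(F')=[F',G'] .
\]
The coefficient of $D^{N+N'-1}$ shows that $b^N$ is a constant multiple of $a^{N'}$. If $N=N'$, then $b$ is a multiple of $a$, and we lower $N'$ by subtracting a multiple of the $t$-flow from the $\tau$-flow. This preserves (a), so we may assume $N\ne N'$.

Let $P$ be the operator of lower order among $F',G'$, let $t'\in\{t,\tau\}$ be its time, and let $Q$ be the other operator, of order $N''$. The derivation $D_{t'}-\ad P$ maps $Q$ to an operator of order less than $N''$. Hence it maps the pseudo-differential operator $(\pm Q)^{-1/N''}$, of order $-1$, to an operator of order at most $-2$. The residue of a commutator is a total derivative. So, as in \cite{MSS}, the function $\rho=|a|^{-1/N}$ is a conserved density of the $t'$-flow on the set $a\neq0$. Its variational derivatives therefore satisfy the adjoint of the linearised $t'$-flow.

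\emph{Step 2: $N=3$.} If $N>3$, then $a$ vanishes at $u=0$, so its lowest homogeneous part $a_0$ has positive degree. Multiply all fields by $\varepsilon$ and let $\varepsilon\to0$. We find that the functions $\psi_k=\delta|a_0|^{-1/N}/\delta u^k$ satisfy the adjoint equation for the linear part of the $t'$-flow. This linear part is triangular, and its diagonal entries $\Lambda_k(D)$ are odd polynomials of degree at least three.

By $(*)$ some $\psi_k$ is nonzero. For the largest such $k$ we have $D_{t'}\psi_k=\Lambda_k(D)\psi_k$, where $D_{t'}$ now refers to the linear flow. The function $\psi_k$ is homogeneous of negative degree, hence not constant. Let $u^l$ be the last field on which it depends, and let $\Psi=\lambda D^i+\dots$, $\lambda\ne0$, be its Fr\'echet derivative with respect to $u^l$. Then
\[
D_{t'}(\Psi)=\Lambda_k(D)\circ\Psi-\Psi\circ\Lambda_l(D).
\]
The highest order shows that $\Lambda_k$ and $\Lambda_l$ have the same leading term. The next order gives $D\lambda=0$. This is impossible, because $\lambda$ is homogeneous of negative degree. Hence $N=3$ and $t'=t$.

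\emph{Step 3: $a=1$.} Now $a\in1+I$, so $\rho=a^{-1/3}\in1+I$ and $\psi=\delta\rho/\delta v\in I$. We have $D_t\psi+(F')^*\psi=0$. If $\psi\neq0$, its lowest component $\psi_d\in\V(\B_d)$ satisfies
\[
(p_1+\delta_1)\psi_d=(D^3+6vD)\psi_d,\qquad\text{whence}\qquad L_1(D\psi_d)=0 .
\]
This contradicts Lemma~\ref{lker}(ii). So $\psi=0$, and by $(*)$ the polynomial $a$ does not depend on $v$.

For $k<n$, the series $\psi_k=\delta\rho/\delta u^k$ then satisfies $D_t\psi_k=\alpha_k(D^3+6u^kD)\psi_k$. The base is separated, so the restriction of $\psi_k$ to the $u^k$-axis satisfies the same equation. The difference of the two series vanishes by the argument just given, with $u^k$ as the fibre and the other fields of $u$ as the base. Thus $D\psi_k$ is a symmetry of the scalar KdV equation, and by Section~\ref{s2} it is a polynomial. Then $\psi_k$ is a polynomial too, and by $(*)$ the polynomial $a$ does not depend on $u^k$. Hence $a=1$.\fin

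Consequently, one higher symmetry of \eqref{chain} as in (a) implies a whole hierarchy of commuting flows, together with the Lax and bi-Hamiltonian structures of $n$ independent KdV equations. All smooth solutions are obtained recursively as $u^k=S^k-f^k[u^1,\dots,u^{k-1}]$, where each $S^k$ solves $S^k_t=\alpha_kK[S^k]$. For the couplings of \cite{BSS} this is their formula $u^k=S^k-S^{k-1}$.

\end{document}
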